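\documentclass{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{coro}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{problem}[theorem]{Problem}
\newcommand{\Pf}{\noindent{\bf Proof:} }
\newcommand{\qed}{\hfill$\square$\medbreak}
\newcommand{\step}[1]{\smallskip\noindent{\em #1}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\BB}{\mathbb{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\DeclareMathOperator{\Vol}{Vol}
\DeclareMathOperator{\Ric}{Ric}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}

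\begin{document}
\title{Sharp Gaps in the $1/k$ Length Spectrum}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent{\bf Abstract:}
Sormani proved that if $\Ric\ge n-1$ and $\Vol(M^n)\ge(1-\delta)\Vol(S^n)$, then the length of every $1/k$ geodesic is within some $\Psi(\delta,k,n)$ of $0$ or of a multiple of $2\pi$, where $\Psi\to0$ as $\delta\to0$. She asked for $\Psi$ and for its dependence on $k$. The optimal $\Psi$ is determined here for all $\delta$ and $k$, up to factors depending only on $n$. Until it reaches order one, it is $k\delta$ in dimension two, $k\delta+k^2\delta/\log(1/\delta)$ in dimension three, and $k^2\delta$ in all higher dimensions. In that range there are no lengths near $0$.

\section{Introduction}

A closed geodesic of length $L$ is a $1/k$ geodesic if each of its arcs of length $L/k$ is minimizing. The set of lengths of such geodesics is denoted $L_{1/k}(M)$. These sets were introduced by Sormani \cite{So}, and they increase with $k$ to the length spectrum $L(M)$. On the unit sphere,
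\[
L_{1/k}(S^n)=\{2\pi j:\ 1\le j\le k/2\}.
\]

Lengths of closed geodesics can disappear in a Gromov-Hausdorff limit. Sormani's convergence theorem \cite[Theorem 7.1]{So} says that, for fixed $k$, elements of $L_{1/k}$ can only do so by shrinking to $0$. Combining it with Colding's volume stability theorem \cite{Co}, she obtained a gap theorem \cite[Theorem 1.1]{So}. Let $\cM(n,\delta)$ be the class of closed connected Riemannian $n$-manifolds with
\[
\Ric\ge n-1,\qquad \Vol(M)\ge(1-\delta)\Vol(S^n).
\]
The gap theorem states that, for fixed $k$ and $n$ and for $\delta$ small enough, $L_{1/k}(M)$ lies in any prescribed neighborhood of $\{0\}\cup L_{1/k}(S^n)$ for all $M\in\cM(n,\delta)$. The proof is by compactness and gives no rate. Problem 11.20 of \cite{So} asks for an explicit estimating function, for its dependence on $k$, and whether all of $L(M)$ can be controlled.

In this paper we answer these questions. The best estimating function, with the point $0$ no longer allowed, is
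\[
\Psi(\delta,k,n)=\sup\{\dist(L,L_{1/k}(S^n)):\ M\in\cM(n,\delta),\ L\in L_{1/k}(M)\}.
\]
We write $f\asymp g$ when $f/g$ lies between positive constants depending only on $n$.

\begin{theorem}\label{main}
For all $n\ge2$, $k\ge2$ and $0<\delta\le1/2$,
\[
\Psi(\delta,k,n)\asymp
\begin{cases}
\min\{1,\ k\delta\}, & n=2,\\[1mm]
\min\Big\{1,\ k\delta+\dfrac{k^2\delta}{\log(1/\delta)}\Big\}, & n=3,\\[3mm]
\min\{1,\ k^2\delta\}, & n\ge4.
\end{cases}
\]
\end{theorem}

The term $k\delta$ is already seen on slightly smaller round spheres. The terms in $k^2$ come from a different phenomenon. Put
\begin{equation}\label{beta}
\beta=\beta(\delta)=\sqrt{\delta/\log(1/\delta)}\quad\text{if } n=3,\qquad
\beta=\sqrt\delta\quad\text{if } n\ge4 .
\end{equation}
We will see that a minimizing segment can turn through an angle of order $\beta$, and no more. A $1/k$ geodesic can therefore turn through $k\beta$, and this changes its length by $k^2\beta^2$. The turning is produced by a thin tube which guides geodesics as an optical fiber guides light.

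\begin{theorem}\label{sharp}
For $n\ge3$ there is $c(n)>0$ with the following property. If $k\ge2$, $0<\delta\le1/2$, and $L>0$ satisfies
\[
0\le 2\pi-L\le c(n)\,k^2\beta^2,
\]
then some metric on $S^n$ belongs to $\cM(n,\delta)$ and has a simple $1/k$ geodesic of length $L$.
\end{theorem}

So for $n\ge3$ the full length spectrum cannot be controlled. On surfaces it can, and more generally under a sectional curvature bound.

\begin{theorem}\label{sect}
Let $M\in\cM(n,\delta)$ have sectional curvature $\ge1$, and let $\pi(n+1)\delta<1$. For every $L\in L(M)$ there is an integer $j\ge1$ with $|L-2\pi j|\le\pi(n+1)\delta L$.
\end{theorem}

Theorem~\ref{main} also tells us exactly how fast $k$ may grow in the convergence theorem, when the limit is the sphere.

\begin{coro}\label{conv}
Let $n\ge3$, $\delta_i\to0$ and $k_i\ge2$. The following are equivalent:
\begin{itemize}
\item[(i)] $\dist(L_i,L(S^n))\to0$ whenever $M_i\in\cM(n,\delta_i)$ and $L_i\in L_{1/k_i}(M_i)$;
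\item[(ii)] $k_i\,\beta(\delta_i)\to0$.
\end{itemize}
\end{coro}

Later work on $1/k$ geodesics has mostly concerned their existence and variational theory \cite{Ho,Ad,AE}. Rotman \cite{Ro} bounded the shortest closed geodesic from above when $\Ric\ge n-1$. Anderson \cite{An} found arbitrarily short closed geodesics on noncollapsed manifolds with bounded Ricci curvature, whose volume is far from maximal. The closest quantitative result is due to Aubry \cite{Au}, who proved $d_{GH}(M,S^n)\le C\delta^{\theta(n)}$ on $\cM(n,\delta)$ for some $\theta(n)>0$. Comparison with the sphere at unit scale does not explain Theorem~\ref{main}. An error $\eta$ in distances allows an angle of order $\sqrt{k\eta}$ at each of $k$ vertices, which leads to $k^3\eta$ and does not distinguish dimension three.

In Section~\ref{background} we average the distance functions of $M$ and use them to map $M$ into $L^2$. Embeddings of this kind were used by Colding and Naber \cite{CN}. In Section~\ref{sectsect} we prove Theorem~\ref{sect} by a short averaging argument.

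In Section~\ref{charts} we construct harmonic charts at every scale. Such charts go back to Cheeger and Colding \cite{ChCo}; see also \cite{CJN,WZ}. We need errors linear in $\delta$, and we give the complete construction. In Section~\ref{midpoints} we show that minimizing segments are straight to order $\beta$ in these charts. The logarithm in dimension three comes from the recurrence of the plane normal to a geodesic.

In Section~\ref{gap} we prove the upper bound in Theorem~\ref{main} by Fourier analysis along the geodesic. Section~\ref{examples} contains the examples and the lower bound. Section~\ref{problems} lists what remains open.

\section{Background}\label{background}

Throughout, $M\in\cM(n,\delta)$ and $N=n+1$. The positive constants $C$ and $c$, and those implied by $O(\cdot)$, depend only on $n$ unless a subscript says otherwise. Let $dp$ be the Riemannian measure of $M$ divided by $\Vol(S^n)$, and put
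\[
u_p=\cos d_M(p,\cdot),\qquad U=\int u_p\,dp,\qquad
\mu_p=\Delta u_p+nu_p,\qquad \mu=\int\mu_p\,dp .
\]

\begin{lemma}\label{avg}
We have $|U|\le\delta$ and $|\nabla U|\le\delta$. For every $x\in M$ and every unit vector $(a,v)\in\RR\oplus T_xM$,
\begin{equation}\label{second}
\frac1N-\delta\le\int\big(au_p(x)+du_p(v)\big)^2dp\le\frac1N .
\end{equation}
Each $\mu_p$ is a nonnegative measure. A ball of radius $s\le\pi$ has $\mu_p$-measure at most $Cs^{n-1}$ and $\mu$-measure at most $C\delta s^{n-1}$.
\end{lemma}

\Pf
Write $p=\exp_x(t\theta)$ inside the cut locus of $x$. Then $(u_p(x),\nabla u_p(x))=(\cos t,\theta\sin t)$ is a point of the unit sphere of $\RR\oplus T_xM$. By Bishop's comparison of volume elements, the image of $dp$ under this map is the uniform probability measure minus a nonnegative measure of mass at most $\delta$. Taking first and second moments gives the bounds on $U$ and (\ref{second}).

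Laplacian comparison gives $\mu_p\ge0$. For the last two bounds, test $\mu_p=\Delta u_p+nu_p$ and $\mu=\Delta U+nU$ against a Lipschitz cutoff of the ball.
\qed

Let $X=(0,\infty)\times M$ be the cone with metric $d\lambda^2+\lambda^2g$. We identify $M$ with $\{1\}\times M$ and write $\lambda x$ for $(\lambda,x)$. The cone has dimension $N$ and $\Ric\ge0$, and its distance is
\begin{equation}\label{cosine}
d(\lambda x,\lambda'x')^2=\lambda^2+\lambda'^2-2\lambda\lambda'\cos d_M(x,x').
\end{equation}
By the Bishop-Gromov inequality on each slice, a ball of radius $s$ in $X$ has between $1-\delta$ and $1$ times the Euclidean volume. For $\delta<1/2$, Bishop's inequality on the universal cover shows that $M$ is simply connected, so $X$ is orientable.

Functions on $M$ are extended to $X$ so as to be homogeneous of degree one. Solutions of $\Delta f+nf=0$ then become harmonic, and $|\nabla u_p|=1$ on $X$ almost everywhere. Let $\cH=L^2(M,N\,dp)$, and define $\Phi:X\to\cH$ by $\Phi(x)(p)=u_p(x)$. Inequality (\ref{second}) says that
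\begin{equation}\label{iso}
(1-N\delta)I\le d\Phi^*d\Phi\le I .
\end{equation}

We use the following standard consequences of the lower bounds on Ricci curvature and volume. In the first three, the balls are concentric balls in $X$, of fixed radii and far from the vertex.
\begin{itemize}
\item The $L^1$ and $L^2$ Poincar\'e inequalities hold \cite{Bu}, and there are cutoff functions with bounded gradient and Laplacian \cite{ChCo}.
\item Subharmonic functions satisfy $\sup_{B_t}f\le C\int_{B_{2t}}|f|$. If $f\ge0$ and $\Delta f\le f_1$ on $B_{4t}$, the weak Harnack inequality $\int_{B_t}f\le C(\inf_{B_t}f+\|f_1\|_{L^N(B_{4t})})$ holds \cite{SC}.
\item A positive harmonic function on $B_{2t}$ has $|\nabla\log f|\le C/t$ on $B_t$ \cite{CY}. This holds for small $t$ as well.
\item Let $n\ge3$ and let $D\subset M$ be a smooth domain of small diameter. The Dirichlet Green function of $-\Delta-n$ on $D$ satisfies $0\le G\le Cd_M^{2-n}$ \cite{LY,SC}. By the gradient estimate, $|\nabla_xG|\le Cd_M^{1-n}$ when $\dist(x,\partial D)\ge c\,{\rm diam}(D)$. The same bounds, with $N$ in place of $n$, hold for $-\Delta$ on domains of bounded size in $X$, far from the vertex.
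\end{itemize}

\section{Closed Geodesics and Sectional Curvature}\label{sectsect}

Under a sectional curvature bound, Lemma~\ref{avg} can be applied directly along a closed geodesic.

\medskip\noindent{\bf Proof of Theorem~\ref{sect}:}
Let $\gamma:\RR/L\ZZ\to M$ be a unit speed closed geodesic and let $v_p=u_p\circ\gamma$. By Hessian comparison, $\nu_p=v_p''+v_p$ is a nonnegative measure. Its average mass is
\[
\int\|\nu_p\|\,dp=\int_0^LU(\gamma(t))\,dt\le\delta L .
\]
Let $\phi(t)=\cos(t-L/2)$ on $[0,L]$, extended periodically. Then $\phi''+\phi$ is a point mass of size $2\sin(L/2)$ at $0$, so $2|\sin(L/2)|\,|v_p(0)|\le\|\nu_p\|$. By (\ref{second}),
\[
\int|v_p(0)|\,dp\ge\int v_p(0)^2dp\ge\frac1{2N}.
\]
Hence $|\sin(L/2)|\le N\delta L$, and $\dist(L,2\pi\ZZ)\le\pi N\delta L$. This is less than $L$, so the nearest multiple of $2\pi$ is not $0$.
\qed

\section{Harmonic Charts on the Cone}\label{charts}

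In Sections~\ref{charts} and~\ref{midpoints} we assume that $n\ge3$ and that $\delta\le\delta_0(n)$ is small. We fix a small $r_0(n)>0$. To study $M$ near a point $o$ at a scale $r\le r_0$, we look at balls of unit size about the point $o/r$ of the cone.

\begin{prop}\label{chart}
Let $o\in M$ and $0<r\le r_0$, and let $B_t\subset X$ be the ball of radius $t$ about $o/r$. There are an $N$-dimensional subspace $V\subset\cH$ and a homogeneous harmonic map $F:B_{100}\to V$ with the following properties. Here $\BB_t\subset V$ is the ball of radius $t$ about $F(o/r)$.
\begin{itemize}
\item[(a)] $F(B_{10})\supset\BB_9$, and for $x,y\in B_{10}$,
\[
0\le d(x,y)-|F(x)-F(y)|\le C\min\{\delta,\ \delta^{3/4}d(x,y)+\delta^2\}.
\]
\item[(b)] The matrix $E=I-dF\,dF^*$ satisfies $0\le E\le I$ and $\|E\|_{L^q(B_{100})}\le C_q\delta$ for all $q<\infty$. There is a set $Z$ with $\Vol(Z)\le C\delta^{10N}$, outside which $|E|\le\delta^{3/4}$, such that
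\[
\int_{B_{100}\setminus Z}\phi\circ F\le(1+C\delta^{3/4})\int_V\phi
\]
for every $\phi\ge0$ supported in $\BB_{90}$.
\item[(c)] Unit vectors of $V$, as functions on $M$, are bounded by $C$. On $B_{10}$ we have $\Phi=(1+\epsilon)F+Y-W$, where $\epsilon=O(\delta)$ is a constant and $Y$, $W$ are homogeneous. Moreover $Y\perp V$, $|dY|\le C\sqrt\delta$, $0\le W_p\le C$, and
\[
\int W_p\,dp\le C\delta,\qquad \int|W_p(x)-W_p(y)|\,dp\le C\delta\sqrt{d(x,y)}.
\]
\end{itemize}
\end{prop}

We call $F$ a {\em chart of scale $r$ at $o$}. By homogeneity it is also defined on the ball of radius $10r$ about $o$ itself, where (a) and (c) hold in rescaled form. Applying (a) along rays shows that $|F|=1+O(\delta)$ at points of $M$ within $5r$ of $o$.

\medskip\Pf
We start on $B_R$ for a large numerical constant $R$. Each interior estimate below shrinks the radius by a fixed factor, and $R$ is chosen so that the conclusions of Step 2 hold on $B_{10^4}$.

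\step{Step 1: Harmonic replacement.}
The ball $B_R$ lies over $B^M_{2Rr}(o)$. Choose a smooth domain $D$ between $B^M_{4Rr}(o)$ and $B^M_{8Rr}(o)$, let $G$ be its Green function for $-\Delta-n$, and put
\[
W_p=\int_DG(\cdot,z)\,d\mu_p(z),\qquad H_p=u_p+W_p .
\]
Then $\Delta H_p+nH_p=0$, so $H=\Phi+W$ is a homogeneous harmonic map into $\cH$. The Green function bounds give, for $x,y\in B^M_{2Rr}(o)$,
\[
|G(x,z)-G(y,z)|\le Cd_M(x,y)^{1/2}\big(d_M(x,z)^{3/2-n}+d_M(y,z)^{3/2-n}\big).
\]
So by Lemma~\ref{avg} we have, on $M$,
\[
0\le W_p\le Cr,\qquad \int W_p\,dp\le C\delta r,\qquad
\int|W_p(x)-W_p(y)|\,dp\le C\delta\sqrt{r\,d_M(x,y)}.
\]
After extension to the cone, these are the bounds on $W$ in (c). In particular $H_p$ has bounded oscillation on unit balls, so $|\nabla H_p|\le C$ on $B_R$.

The function $w=\int|\nabla W_p|\,dp$ on $B_R$ is constant along rays, and it is at most $C\int_Dd_M(\cdot,z)^{1-n}d\mu(z)$. The points $z$ at distance about $2^{-j}r$ contribute a function which is bounded by $C\delta$ and has integral at most $C2^{-j}\delta$. Summing the $L^q$ norms gives $\|w\|_q\le C_q\delta$. By (\ref{iso}) we have $|dH^*dH-I|\le C(\delta+w)$, and so
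\begin{equation}\label{Hq}
\|dH^*dH-I\|_q\le C_q\delta\qquad(q<\infty).
\end{equation}

\step{Step 2: The subspace $V$.}
Integrate Bochner's inequality $\Delta(|dH|^2-N)\ge2|\nabla^2H|^2$ against a cutoff. By (\ref{Hq}) this gives $\int|\nabla^2H|^2\le C\delta$. The Hilbert-Schmidt operators $\Pi=dH\,dH^*$ on $\cH$ satisfy $|\nabla\Pi|\le C|\nabla^2H|$. The set $X'$ where $|dH^*dH-I|\le1/2$ has complement of volume at most $C\delta$. By the Poincar\'e inequality there is therefore $x_0\in X'$ with $\int|\Pi-\Pi(x_0)|^2\le C\delta$.

Let $V$ be the image of $dH_{x_0}$. Its unit vectors are bounded functions because $|\nabla H_p|\le C$. Let $P_V$ be the orthogonal projection and put $Y=(I-P_V)H$. On $X'$,
\[
|dY|\le2|dY\,dH^*|=2|(I-P_V)(\Pi-\Pi(x_0))| .
\]
Hence $\int|dY|^2\le C\delta$. Since $|dY|^2$ is subharmonic, $|dY|^2\le C\delta$ pointwise on a smaller ball. Thus (\ref{Hq}) also holds for $P_VH$.

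For a unit vector $e\in V$, the function $|\nabla\langle H,e\rangle|^2-1$ is subharmonic and has $L^1$ norm at most $C\delta$. It is therefore at most $C\delta$ on a smaller ball. So $F=P_VH/(1+\epsilon)$ is $1$-Lipschitz for some $\epsilon=O(\delta)$. This proves (c), together with $0\le E\le I$ and $\|E\|_q\le C_q\delta$. Bochner's inequality also gives $\Delta E\le0$ as a matrix.

\step{Step 3: The degree.}
Let $J$ be the Jacobian of $F$, so that $J^2=\det(I-E)$. The set $Z_0=\{|E|>\delta^{3/4}\}$ has volume at most $C_q\delta^{q/4}$. As in \cite{Au}, we control the sign of $J$ with a Poincar\'e inequality. Let $\tilde J$ be $J$ truncated at $\pm1/2$. Its gradient vanishes outside $Z_0$ and is at most $C|\nabla^2F|$. Hence $\tilde J$ is within $C\Vol(Z_0)^{1/2}$ of a constant in $L^1$. Orient $V$ so that this constant is positive, and take $q$ large. Then $Z=B_{100}\cap(Z_0\cup\{J<0\})$ has volume at most $C\delta^{10N}$, and
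\begin{equation}\label{J}
J=1-\tfrac12\tr E+O(|E|^2)\quad\text{outside } Z .
\end{equation}

For $x\in B_{100}$ put
\begin{equation}\label{psi}
\psi_x=d(x,\cdot)^2-|F-F(x)|^2 .
\end{equation}
Then $\psi_x\ge0$, $\psi_x(x)=0$ and $\Delta\psi_x\le2\tr E$. The weak Harnack inequality gives $\int_{B_{200}}\psi_x\le C\delta$. As $\psi_x$ is $C$-Lipschitz, $\psi_x\le C\delta^{1/(N+1)}$ on $B_{100}$. So $\Omega=B_{100}\cap F^{-1}(\BB_{90})$ lies between $B_{90}$ and $B_{90+o(1)}$ as $\delta\to0$, and $F:\Omega\to\BB_{90}$ is proper. Its degree is $\int_\Omega J/\Vol(\BB_{90})=1+o(1)$, hence $1$. Therefore $F$ maps onto $\BB_{90}$, we have $F(B_{10})\supset\BB_9$, and
\begin{equation}\label{degree}
\int_\Omega(\phi\circ F)\,J=\int_{\BB_{90}}\phi
\end{equation}
for bounded $\phi$. With (\ref{J}) this proves (b). In the rest of the proof, functions on $V$ are composed with $F$ and integrated over $\Omega$.

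\step{Step 4: Lifting segments.}
Put $\sigma=\delta^2$. For $x,x'\in B_{50}$,
\begin{equation}\label{inj}
|F(x)-F(x')|\le2\sigma\quad\Longrightarrow\quad d(x,x')\le8N\sigma .
\end{equation}
Otherwise the balls of radius $4N\sigma$ about $x$ and $x'$ would be disjoint, and $F$ would map both into one ball of radius $(4N+2)\sigma$. This contradicts (b), since $(1+\frac1{2N})^N<1.7$.

Let $x,y\in B_{10}$. Choose oriented Euclidean coordinates $(t,z)\in\RR\times\RR^n$ on $V$ in which $F(x)=(0,0)$ and $F(y)=(\ell,0)$ with $\ell\ge0$. Let $e_1=\partial_t$. Let $\zeta(z)$ be smooth and supported in $|z|\le\sigma$, with $0\le\zeta\le C\sigma^{-n}$ and total integral $1$. Let $\chi(t)$ rise from $0$ to $1$ on $[-\sigma,0]$, equal $1$ on $[0,\ell]$, and fall to $0$ on $[\ell,\ell+\sigma]$, with $|\chi'|\le C/\sigma$. Write $dz=dz_1\wedge\dots\wedge dz_n$. Stokes' theorem gives
\[
\Big|\int d(x,\cdot)\,\chi'\zeta J\Big|\le\int\chi\zeta\,|F^*dz| .
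\]
By (\ref{degree}), (\ref{inj}) and (b), the left side is $d(x,y)+O(\sigma)$. We have $|F^*dz|\le1$ everywhere, and outside $Z$,
\[
|F^*dz|=J\sqrt{((I-E)^{-1})_{11}}\le J+E_{11}.
\]
Using (\ref{degree}) again, we obtain
\begin{equation}\label{lift}
d(x,y)\le\ell+C\sigma+\int E_{11}\chi\zeta .
\end{equation}
By (b), the last integral is at most $C\delta^{3/4}\ell+C\sigma$. This is one of the two upper bounds in (a). It remains to show that the integral is also at most $C\delta$.

\step{Step 5: The integral along the segment.}
Let $A=I-E$ and let $\Delta_0$ be the Laplacian of $V$. Since $F$ is harmonic, $\Delta(\phi\circ F)=A_{ij}\partial_i\partial_j\phi$. So $\Delta E\le0$ implies
\begin{equation}\label{test1}
\int\langle E,\Delta_0\phi\rangle\le C\int|E|^2|\partial^2\phi|
\end{equation}
for every smooth field $\phi$ of nonnegative symmetric matrices with compact support in $\BB_{90}$.

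Let $T$ be a smooth vector field with compact support in $\BB_{90}$. Harmonicity gives $\int A_{ij}\partial_jT_i=0$, and (\ref{degree}) gives $\int J\dv T=0$. Subtract these and use (\ref{J}). The result is
\begin{equation}\label{test2}
\Big|\int\langle E,\cD T\rangle\Big|\le C\int(|E|^2+1_Z)|\partial T|,\qquad
\cD T=\tfrac12(\partial T+\partial T^*)-\tfrac12(\dv T)I .
\end{equation}
This plays the role of the contracted Bianchi identity.

Put $\varrho=(|z|^2+\sigma^2)^{1/2}$ and $a=\varrho^{2-n}$, and let $S$ be the vector field $(0,az)$. Then $\partial S$ is symmetric, $\partial S\le a(I-e_1\otimes e_1)$, and $\dv S\ge2a$. Therefore
\[
\phi_0=-\cD S-a\,e_1\otimes e_1\ge0 .
\]
Fix a cutoff $\xi\ge0$ which equals $1$ on $\BB_{20}$ and is supported in $\BB_{80}$. Since $|\partial^jS|\le C_j\varrho^{3-n-j}$,
\[
\Delta_0(\xi\phi_0)+\cD\Delta_0(\xi S)=\xi\,(-\Delta_0a)\,e_1\otimes e_1+O(\varrho^{1-n}).
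\]
Also $-\Delta_0a=n(n-2)\sigma^2\varrho^{-n-2}\ge c\zeta$. Apply (\ref{test1}) to $\xi\phi_0$ and (\ref{test2}) to $\Delta_0(\xi S)$, and add. Since $E_{11}\ge0$,
\[
\int E_{11}\chi\zeta\le C\int|E|\varrho^{1-n}+C\int(|E|^2+1_Z)\varrho^{-n}.
\]
By (b), the function $\varrho^{1-n}$ is bounded in $L^{N/n}(\Omega)$, because $(n-1)N/n<n$. So the first term is at most $C\|E\|_N\le C\delta$. Again by (b), the second is at most $C\delta^{3/2}\log(1/\sigma)+C\delta^{10N}\sigma^{-n}\le C\delta$. With (\ref{lift}), this completes the proof of (a).
\qed

\section{Midpoints and Dimension Three}\label{midpoints}

We now measure how far a minimizing segment can turn. Let $\gamma:[-h,h]\to M$ be a unit speed minimizing geodesic with $h\le r_0$. For a chart $F$ at $\gamma(0)$, put
\[
\Lambda_F=F(\gamma(h))+F(\gamma(-h))-2\cos h\;F(\gamma(0)).
\]
This quantity vanishes for the standard embedding of the round sphere. Recall $\beta$ from (\ref{beta}), and note that $\delta^{3/4}\le\beta\le\sqrt\delta$ for small $\delta$.

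\begin{prop}\label{mid}
If $F$ is a chart of scale $h$ at $\gamma(0)$, then $|\Lambda_F|\le C\beta h$.
\end{prop}

\Pf
In $X$ put $x=\gamma(-h)/h$, $y=\gamma(h)/h$ and $m=(\cos h/h)\,\gamma(0)$. By (\ref{cosine}), $m$ is a midpoint of $x$ and $y$, at distance $d_0=\sin h/h$ from each. Write
\[
F(x)=\bar m-\ell e,\qquad F(y)=\bar m+\ell e,\qquad b=|F(m)-\bar m|,
\]
where $|e|=1$ and $\ell>0$. We must show that $b\le C\beta$.

With the notation (\ref{psi}), let $\psi=\psi_x+\psi_y$ and $\psi^*=2(d_0^2-\ell^2)$. By Proposition~\ref{chart}(a), $\psi_x$, $\psi_y$ and $\psi^*$ lie in $[0,C\delta]$ on $B_{10}$. The parallelogram law gives
\begin{equation}\label{par}
\psi(m)=\psi^*-2b^2 .
\end{equation}
Hence $b^2\le C\delta$, which proves the proposition for $n\ge4$.

Now let $n=3$. We may assume $b\ge\delta^{3/4}$. Let $\cP\subset V$ be the linear plane spanned by $F(x)$ and $F(y)$. Let $z$ be the component of $F$ in the two-dimensional space $V\cap\cP^\perp$, so that $|z(m)|\le b$. Put $s=b/4$, $l=\log(1/s)$ and $B'=B_{1/8}(m)$. We will show that $\psi$ is large on the slab $|z|\le s$, and then that it cannot be much smaller at $m$.

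\step{Step 1: A lower bound on the slab.}
For $|\tau|\le1$, the triangle inequality gives
\[
(1-\tau)d(x,\cdot)^2+(1+\tau)d(y,\cdot)^2\ge2(1-\tau^2)d_0^2 .
\]
Subtracting the corresponding Euclidean identity, we get
\begin{equation}\label{tri}
(1-\tau)\psi_x+(1+\tau)\psi_y\ge(1-\tau^2)\psi^*-2|F-\bar m-\tau\ell e|^2 .
\end{equation}
Apply Proposition~\ref{chart}(a) to the points $x$, $(1+h)x$ and $y$. It shows that $|F(x)|=(1+O(\delta))/h$, and that the cosine of the angle between $F(x)$ and $e$ is $O(\delta+h)$. So the line through $F(x)$ and $F(y)$ is at distance at least $1/(2h)$ from the origin.

Let $q\in\overline{B'}$ satisfy $|z(q)|\le s$. By homogeneity there is a point $q'$ on the ray through $q$, with $d(q,q')\le3(d(q,m)+b)$, such that the projection of $F(q')$ to $\cP$ lies on that line. Write this projection as $\bar m+\tau\ell e$. Then $|\tau|\le5(d(q,m)+b)\le1$ and $|z(q')|\le2s$.

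Along a ray, $\psi$ is a quadratic polynomial by (\ref{cosine}) and homogeneity. It is bounded by $C\delta$ on $B_{10}$, so $|\psi(q)-\psi(q')|\le C\delta\,d(q,q')$. Applying (\ref{tri}) at $q'$, we conclude that
\begin{equation}\label{slab}
\psi\ge\psi^*-\tfrac12b^2-C\delta b-C\delta\,d(\cdot,m)\qquad\text{on }\overline{B'}\cap\{|z|\le s\}.
\end{equation}

\step{Step 2: A subharmonic function.}
Let $\cG$ be the Dirichlet Green operator of a smooth domain between $B_{10}$ and $B_{20}$. Since $\|E\|_5\le C\delta$ and $N=4$, the function $v=\cG(4\tr E)$ is $C\delta$-Lipschitz on $B'$. Since $\Delta\psi\le4\tr E$, the function $\psi+v$ is superharmonic. So for a large constant $C_1$,
\[
w=\frac{\psi^*-\frac12b^2-C_1\delta b-\psi-v+v(m)}{C_1\delta}
\]
is subharmonic and satisfies $w\le d(\cdot,m)$, both on the slab in (\ref{slab}) and on $\partial B'$. We claim that
\begin{equation}\label{claim}
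w(m)\le C/l .
\end{equation}
This is clear if $|z(m)|\le s$, so assume that $m$ lies in $\Omega'=B'\cap\{|z|>s\}$.

\step{Step 3: A logarithmic barrier.}
On $\overline{\Omega'}$ put
\[
\vartheta=2\big(|F-F(m)|^2+s^2\big)^{1/2},\qquad
w_0=1-(1-\vartheta)\frac{\log(1/|z|)}{l}.
\]
Since $s\ge\delta^{3/4}/4$, Proposition~\ref{chart}(a) gives $d(\cdot,m)\le\vartheta\le w_0$. Also $w_0(m)\le2s+(\log4)/l$. The function $\log|z|$ is harmonic on $V\setminus\cP$, so the chain rule gives $l\,|\Delta w_0|\le f$ on $\Omega'$, where
\[
f=C\Big(\frac{|E|}{|z|^2}+\frac1{|z|}+\frac{\log(1/|z|)}{\vartheta}\Big)1_{\Omega'} .
\]
Thus $w_0+\cG f/l$ is superharmonic on $\Omega'$ and is at least $w$ on $\partial\Omega'$. By the maximum principle, (\ref{claim}) follows once we know that $\cG f(m)\le C$.

We have $\cG f(m)\le C\int f\,d(m,\cdot)^{-2}$. Since $f\le Cs^{-2}$, the set $Z$ contributes at most $Cs^{-2}\Vol(Z)^{1/2}\le C$. Outside $Z$, use $d(m,\cdot)\ge|F-F(m)|$ and Proposition~\ref{chart}(b) to pass to an integral over $V$. Integrating first in the directions of $\cP$, we get the bound
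\[
C\int_{s<|z|<1}\Big[\Big(\frac{\delta^{3/4}}{|z|^2}+\frac1{|z|}\Big)\log\frac{3}{|z-z(m)|}
+\frac{\log(1/|z|)}{|z-z(m)|}\Big]dz\le C+C\delta^{3/4}l^2\le C .
\]
This proves (\ref{claim}).

By (\ref{par}), the claim says that $\frac32b^2\le C\delta b+C\delta/l$. Since $b\le C\sqrt\delta$, we have $l\ge\frac13\log(1/\delta)$. Hence $b^2\le C\delta/\log(1/\delta)$.
\qed

The estimate passes to charts of larger scale.

\begin{coro}\label{midlarge}
If $F$ is a chart of scale $r$ at $\gamma(0)$ and $\delta r\le h\le r$, then $|\Lambda_F|\le C\beta h$.
\end{coro}

\Pf
Put $m=\cos h\;\gamma(0)\in X$. For $d(q,m)\le2h$, let
\[
Q(q)=d(q,\gamma(h))^2+d(q,\gamma(-h))^2-2d(q,m)^2-2\sin^2h .
\]
By Proposition~\ref{chart}(a), every chart $F$ as in the statement distorts the distances among these four points by at most $C\delta^{3/4}h$. Hence
\[
Q(q)=-2\langle F(q)-F(m),\Lambda_F\rangle+O(\delta^{3/4}h^2).
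\]
Using a chart of scale $h$ and Proposition~\ref{mid}, we find $|Q|\le C\beta h^2$. Now use the given chart. If $\Lambda_F\ne0$, Proposition~\ref{chart}(a) provides $q$ with $F(q)-F(m)=h\Lambda_F/|\Lambda_F|$ and $d(q,m)\le2h$. The result follows.
\qed

\section{The Gap Theorem}\label{gap}

In this section we prove the upper bound in Theorem~\ref{main}. Let $\gamma$ be a unit speed $1/k$ geodesic of length $L$. Myers' theorem gives $L\le k\pi$. So the distance from $L$ to $L_{1/k}(S^n)$ equals its distance to the positive multiples of $2\pi$, and is at most $2\pi$. We may therefore assume that $\delta$ is small. The case $n=2$ then follows from Theorem~\ref{sect}. For $n\ge3$ we may also assume $k\beta\le1$, and it suffices to prove the following.

\begin{prop}\label{upper}
If $n\ge3$, $\delta\le\delta_0$ and $k\beta\le1$, there is an integer $j\ge1$ with $|L-2\pi j|\le C(k\delta+k^2\beta^2)$.
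\end{prop}

\Pf
Fix an integer $K_0\ge2\pi/r_0$, and put
\[
r=\min\{r_0,L\},\qquad K=K_0k,\qquad h=L/K,\qquad x_i=\gamma(ih)\quad(i\in\ZZ/K\ZZ).
\]
Then $\beta r/K_0\le h\le r$, and $\gamma$ is minimizing from $x_{i-1}$ to $x_{i+1}$. Let $F_i$ be a chart of scale $r$ at $x_i$, with values in $V_i$.

\step{Step 1: One space for all the charts.}
Let $F$ and $F'$ be charts of scale $r$ at points $o$ and $o'$ with $d_M(o,o')\le r$, with values in $V$ and $V'$. By Proposition~\ref{chart}(c), the $\cH$-norm of $W$ is at most $C\sqrt\delta$. So for $q$ within distance $5$ of $o/r$, both $F(q)-F(o/r)$ and $F'(q)-F'(o/r)$ are within $C\sqrt\delta$ of $\Phi(q)-\Phi(o/r)$. The first of these takes every value in the unit sphere of $V$. As the dimensions agree, $\|P_V-P_{V'}\|\le C\sqrt\delta$.

Each $x_i$ is joined to $x_0$ by a chain of at most $C$ points with consecutive distances at most $r$. So $P=P_{V_0}$ satisfies $\|P-P_{V_i}\|\le C\sqrt\delta$ for all $i$. Consequently $P$ changes lengths in $V_i$ by a factor $1+O(\delta)$, and $|Pv|\le C\sqrt\delta\,|v|$ for $v\perp V_i$. Also $|Pv|\le C\|v\|_{L^1}$ for all $v$, because the unit vectors of $V_0$ are bounded.

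Now use Proposition~\ref{chart}(c), noting that $|Y|\le|dY|$ on $M$ by homogeneity. On $B^M_{2r}(x_i)$, the difference $R_i=P\Phi-PF_i$ satisfies
\[
|R_i|\le C\delta,\qquad |R_i(x)-R_i(y)|\le C\delta\sqrt{r\,d_M(x,y)}.
\]
We have $\delta\sqrt{rh}\le C\delta\beta^{-1/2}h\le C\beta h$. So by Proposition~\ref{chart}(a) and Corollary~\ref{midlarge}, the points $c_i=P\Phi(x_i)\in V_0$ satisfy
\begin{align*}
|c_i|^2&=1+O(\delta),\\
|c_{i+1}-c_i|^2&=2-2\cos h+O(\delta rh),\\
|c_{i+1}+c_{i-1}-2\cos h\;c_i|&\le C\beta h .
\end{align*}

\step{Step 2: Fourier series.}
Expand $(c_i)$ in a Fourier series on $\ZZ/K\ZZ$. For $0\le l\le K/2$, let $a_l\ge0$ be the mean square of the component with frequencies $\pm l$. Put $\omega_l=2\cos h-2\cos(2\pi l/K)$, which increases with $l$. By Parseval's identity,
\[
\sum a_l=1+O(\delta),\qquad \sum a_l\omega_l=O(\delta rh),\qquad \sum a_l\omega_l^2\le C\beta^2h^2 .
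\]
Let $j=\lfloor L/2\pi\rfloor$. Then $2\pi(j+1)/K\le1$ and $\omega_j\le0<\omega_{j+1}$. As in Temple's inequality \cite{Te}, we use that $\sum a_l(\omega_l-\omega_j)(\omega_l-\omega_{j+1})\ge0$. This gives
\[
|\omega_j|\,\omega_{j+1}\le C\beta^2h^2+C\delta rh\,(|\omega_j|+\omega_{j+1}).
\]
From the product formula for a difference of cosines,
\[
|\omega_j|\asymp\frac{(L-2\pi j)L}{K^2},\qquad
\omega_{j+1}\asymp\frac{(2\pi(j+1)-L)(L+1)}{K^2}.
\]
Substituting these and $h=L/K$, we obtain
\[
(L-2\pi j)(2\pi(j+1)-L)\le C\Big(\frac{L}{L+1}K^2\beta^2+rK\delta\Big)
\le C\min\{1,L\}\,(k^2\beta^2+k\delta).
\]
If $j\ge1$, one factor on the left is at least $\pi$, so the other obeys the required bound. If $j=0$, divide by $L$ to get the bound for $2\pi-L$.
\qed

\section{Disappearing Lengths}\label{examples}

Here we prove Theorem~\ref{sharp} by turning a small circle into a geodesic. We begin with a background metric, a smoothed football like those in \cite[Section 8]{So}. It has curvature to spare near the circle, however short the circle is.

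\begin{example}\label{football}{\em
For $0<a\le1$ and $0<\eta\le1/4$, consider the smooth metric $\bar g=dr^2+f(r)^2g_{S^{n-1}}$ on $S^n$, where
\[
f(r)=(1-\eta)\sin r+\eta a\arctan\Big(\frac{\sin r}{a}\Big),\qquad 0\le r\le\pi .
\]
We have $(1-\eta)\sin r\le f\le\sin r$. Differentiation gives
\[
-\frac{f''}{f}\ge1-\eta+\frac{2\eta a^2\cos^2r}{(a^2+\sin^2r)^2},\qquad
\frac{1-f'^2}{f^2}\ge1+\frac{\eta\cos^2r}{a^2+\sin^2r}.
\]
So the sectional curvature is at least $1-\eta$ everywhere. Where $\sin r\le2a$, it is at least $1-2\eta+\eta/(25a^2)$.

Let $\gamma$ be a great circle of the slice $r=\arcsin a$, and rescale to $g_0=a^{-2}\bar g$. Then $\gamma$ has length $2\pi(1-\eta+\pi\eta/4)$ and constant geodesic curvature $\kappa\le2\sqrt{1-a^2}$. It lies in a totally geodesic surface of revolution and has a periodic parallel normal frame. In Fermi coordinates $(t,z)$, with $z\in\RR^{n-1}$ and $s=|z|\le s_0$,
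\begin{equation}\label{fermi}
g_0=(1-2\kappa z_1)\,dt^2+|dz|^2+O(s^2).
\end{equation}
The radius $s_0\le1/2$ and the bounds on the derivatives of the coefficients can be taken independent of $a$ and $\eta$. Indeed, the warping function $f(a\tau)/a$ of $g_0$ is smooth in $(a,\eta)\in[0,1]\times[0,1/4]$, and $\gamma$ lies at $\tau\in[1,\pi/2]$. On this tube,
\begin{equation}\label{spare}
\Ric(g_0)\ge(n-1)\big((1-2\eta)a^2+\eta/25\big)g_0 .
\end{equation}
}\end{example}

\noindent{\bf Proof of Theorem~\ref{sharp}:}
It is enough to treat small $\delta$ and to produce a metric in $\cM(n,C\delta)$, since $\beta(c\delta)\asymp\beta(\delta)$. We will choose constants $c_1$, $K$ and $K'$, depending only on $n$, and then take $\delta$ small. Put
\[
\eta=K'\delta,\qquad \lambda_*=\sqrt{1-2\eta}\,(1-\eta+\pi\eta/4).
\]
If $L\ge2\pi\lambda_*$, the round sphere of radius $L/2\pi$ will do. Otherwise take $a=L/(2\pi\lambda_*)$ in Example~\ref{football}, and put $\kappa_0=\sqrt{2\pi-L}$. Then $\kappa\le C\kappa_0$ and $\kappa_0^2\ge\delta$.

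\step{Step 1: The metric.}
Put
\[
\sigma=c_1\beta^2/\kappa_0,\qquad \varrho=(s^2+\sigma^2)^{1/2},\qquad \alpha=1/\log(1/\delta).
\]
Then $\delta^2\le\sigma\le\sqrt\delta$, so $\varrho^\alpha\asymp1$. Define
\[
q(s)=\begin{cases}\varrho^\alpha-\sigma^\alpha,&n=3,\\
\varrho^\alpha-\sigma^\alpha+1-\sigma/\varrho,&n\ge4,\end{cases}
\qquad\quad p(s)=\int_1^s\frac{q(\tau)}{\tau}\,d\tau\le0 .
\]
Both are smooth functions of $z$. Let $\chi:[0,\infty)\to[0,1]$ be a smooth cutoff which equals $1$ on $[0,1/2]$ and vanishes on $[3/4,\infty)$. Set
\begin{align*}
h_1&=-\delta\big(\tfrac12q\,dt^2+2p\,|dz|^2\big),\\
h_2&=-2K\delta(\varrho-\sigma)(dt^2+|dz|^2),\\
h_3&=2\kappa z_1\,\chi(s/\sigma)\,dt^2,
\end{align*}
and let $g=g_0+h$, where $h=\chi(s/s_0)(h_1+h_2+h_3)$. The term $h_3$ makes $\gamma$ a geodesic. The term $h_1$ supplies the curvature that $h_3$ costs, and $h_2$ pays for the bending of the tube. The length of $\gamma$ is unchanged, and $g\ge(1-C\delta)g_0$.

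\step{Step 2: Ricci curvature.}
Let $\cR$ be the linearization of the Ricci tensor at $dt^2+|dz|^2$. By (\ref{fermi}) and the coordinate formula for the Ricci tensor,
\begin{equation}\label{lin}
\Ric(g)=\Ric(g_0)+\cR(h)+O\big(|h|+|\partial h|+s|\partial^2h|\big)+O\big(|h||\partial^2h|+|\partial h|^2\big).
\end{equation}
The eigenvalues of $\cR(h_1)$ in the axial, radial and angular directions are
\[
\frac\delta4\Delta_zq,\qquad
\delta\Big(\frac{q''}4+(n-2)\frac{q'}s\Big),\qquad
\delta\Big(\frac{5q'}{4s}+2(n-3)\frac q{s^2}\Big).
\]
Up to a constant, $q$ is a positive combination of functions $q_\nu=\varrho^\nu/\nu$. Here $\nu=\alpha$ and, when $n\ge4$, also $\nu=-1$. For these exponents,
\[
\frac{q_\nu'}{s}=\varrho^{\nu-2},\qquad q_\nu''\ge-2\varrho^{\nu-2},\qquad
\Delta_zq_\nu=\varrho^{\nu-2}\Big(n-3+\nu+(2-\nu)\frac{\sigma^2}{\varrho^2}\Big).
\]
The last formula shows why $\nu=-1$ is not available when $n=3$. Since $\beta^2=\alpha\delta$ for $n=3$ and $\beta^2=\delta$ for $n\ge4$, in every dimension we get
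\begin{equation}\label{R1}
\cR(h_1)\ge c\,\delta\alpha^2\varrho^{-2}+c\,\beta^2\sigma^{-2}1_{\{s\le\sigma\}} .
\end{equation}
The tensor $\cR(h_3)$ is supported in $s\le\sigma$ and has norm at most $C\kappa/\sigma\le Cc_1\beta^2\sigma^{-2}$. Fix $c_1\le1$ so that this is absorbed by the last term of (\ref{R1}). Since $\varrho$ is convex,
\[
\cR(h_2)=K\delta\big((n-2)\partial^2\varrho+(\Delta_z\varrho)I\big)\ge K\delta/\varrho .
\]

For $j=1,2$ we have the bounds
\begin{gather*}
|h_1|+|h_3|\le C\delta\log(2/\varrho),\qquad |\partial^jh_1|+|\partial^jh_3|\le C\delta\varrho^{-j},\\
|h_2|\le CK\delta\varrho,\qquad |\partial^jh_2|\le CK\delta\varrho^{1-j}.
\end{gather*}
So on $s\le s_0/2$, the first error term in (\ref{lin}) is at most $C_0\delta/\varrho+CK\delta$, with $C_0$ independent of $K$ and $K'$. The second is at most $C_K\delta^2\log(1/\delta)\varrho^{-2}$, which is absorbed by the first term of (\ref{R1}) when $\delta$ is small. Fix $K$ large enough that $\cR(h_2)$ absorbs $C_0\delta/\varrho$, and also the contribution of $h_1+h_3$ to $(n-1)|h|$. On $s_0/2\le s\le s_0$, the $C^2$ norm of $h$ is at most $CK\delta$. Thus on the whole tube,
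\[
\Ric(g)\ge\Ric(g_0)+\big((n-1)|h|-C\delta\big)g_0 ,
\]
where $C$ does not depend on $K'$. By (\ref{spare}), a large choice of $K'$ gives $\Ric(g)\ge(n-1)(1-2\eta)a^2g$ on the tube. Outside the tube this inequality already held.

Therefore $g'=(1-2\eta)a^2g$ has $\Ric\ge n-1$. It satisfies $g'\ge(1-C\delta)g_{S^n}$, so it belongs to $\cM(n,C\delta)$. The $g'$-length of $\gamma$ is $2\pi a\lambda_*=L$.

\step{Step 3: The circle is a $1/k$ geodesic.}
We have
\[
\delta q\le C\beta^2s^2/\sigma^2,\qquad
K\delta(\varrho-\sigma)\le K\delta s^2/\sigma,\qquad
|\kappa z_1|\big(1-\chi(s/\sigma)\big)\le2\kappa s^2/\sigma .
\]
For small $\delta$, each of these is at most $C\beta^2s^2/\sigma^2$, and so is $s^2$. Hence on the tube
\[
g\ge(1-\Gamma^2s^2)\,dt^2+\tfrac12|dz|^2,\qquad \Gamma=C\kappa_0/\beta\ge1 .
\]
After decreasing $s_0$ at the outset, we also have $g\ge\frac12(dt^2+|dz|^2)$ there.

Take an arc of $\gamma$ of $g$-length $\ell\le s_0/(4\Gamma)$. Join its ends by a minimizing geodesic of constant speed, parametrized on $[0,1]$. Its length $\ell'$ is at most $\ell$, so it stays in the tube and has $\dot t^2\le2\ell^2$. Its $z$ coordinate vanishes at both ends, and its $t$ coordinate changes by at least $\ell$. By Wirtinger's inequality,
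\[
\ell'^2\ge\int\dot t^2+\frac12\int|\dot z|^2-2\ell^2\Gamma^2\int|z|^2\ge\int\dot t^2\ge\ell^2 .
\]
So the arc is minimizing. The $g$-length of $\gamma$ is at most $2\pi$, so $\gamma$ is a $1/k$ geodesic as soon as $k\ge C\Gamma$. This holds when $2\pi-L=\kappa_0^2\le ck^2\beta^2$.
\qed

\noindent{\bf Proof of Theorem~\ref{main}:}
The upper bound was proved in Section~\ref{gap}. For the lower bound, let $t=\min\{\delta/n,1/k\}$ and $j=\lfloor k/2\rfloor$. The round sphere of radius $1-t$ belongs to $\cM(n,\delta)$, and a great circle traversed $j$ times is a $1/k$ geodesic on it. Its length is at distance $2\pi jt$ from $L_{1/k}(S^n)$. Hence $\Psi\ge c\min\{1,k\delta\}$.

For $n\ge3$, Theorem~\ref{sharp} with $L=2\pi-\min\{\pi,c(n)k^2\beta^2\}$ gives $\Psi\ge c\min\{1,k^2\beta^2\}$. The two lower bounds together prove the theorem.
\qed

Corollary~\ref{conv} follows, since $k\delta\le k\beta$ for small $\delta$.

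\begin{remark}{\em
The examples just constructed have length at least $\pi$, or lie on round spheres and have length at least $\pi$. So the lower bound in Theorem~\ref{main} remains true if the point $0$ is allowed, as it is in \cite{So}. For $n\ge3$, Proposition~\ref{upper} and Theorem~\ref{sharp} also locate the appearance of short $1/k$ geodesics. When $k\beta$ is small there are none of length less than $\pi$, and when $k\beta$ is large every length in $(0,2\pi]$ occurs on some manifold in $\cM(n,\delta)$.
}\end{remark}

\section{Open Problems}\label{problems}

Theorem~\ref{main} concerns the widest band of the spectrum, and its constants depend on the dimension. This leaves two natural questions.

\begin{problem}
How wide is the band around $2\pi j$ when $j$ is large? For $n\ge3$ its width is at most $C(k\delta+k^2\beta^2)$. Round spheres and iterates of the geodesics in Theorem~\ref{sharp} give only $c\min\{1,\ j\delta+k^2\beta^2/j\}$.
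\end{problem}

\begin{problem}
Does the bound $\Psi\le Ck^2\delta$ hold with a constant independent of $n$?
\end{problem}

\end{document}
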